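\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
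\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The metabelian anabelian geometry of mixed-characteristic\\ local fields with a single ramification group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hyeon proved that a finite extension $K$ of $\QQ_p$ is determined by the maximal metabelian quotient $G_K^2$ of its absolute Galois group, together with the whole ramification filtration.
We attach to each integer $r\geq 2$ a finite $p$-group $Q_r(K)$, which is a quotient of $G_K^2/G_K^2(r)$.
We prove that $Q_r(K)$, as an abstract group, determines $K$ once $r\geq (v_p(e)+1+\frac{4}{p-1})e+2$, where $e$ is the absolute ramification index. This can fail for $r=(v_p(e)+1)e$.
We also determine how far a homomorphism can distort the filtration.
An open homomorphism into $G_K^2$ either respects the normalized ramification filtrations up to a bounded shift, or stretches them by exactly the factor $[K:\QQ_p]$. In the first case it determines an embedding of fields.
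For an isomorphism, a single inclusion between ramification groups suffices to identify the fields, and the inclusion we require is the weakest possible up to an additive constant.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem of anabelian geometry is to find out how much Galois-theoretic information is needed to identify a field.
For number fields, the absolute Galois group is enough by the Neukirch--Uchida theorem, and so is its maximal $3$-step solvable quotient by Sa\"idi--Tamagawa \cite{ST}.
For \emph{mixed-characteristic local fields}, i.e., finite extensions of some $\QQ_p$, even the absolute Galois group is not enough \cite{JR}.
Mochizuki \cite{M97} showed that the missing information is supplied by the upper-numbering ramification filtration.
Abrashkin \cite{Ab} obtained a version for maximal pro-$p$ quotients, and Hyeon \cite{Hy} a version for maximal $m$-step solvable quotients.

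Each of these three local results uses an infinite group and all of its ramification groups.
In this paper we show that the metabelian quotient needs only one ramification group, and that a finite quotient suffices.

\subsection*{Main results}

Throughout, $K$, $K_\circ$ and $K_\bullet$ are mixed-characteristic local fields.
We write $G_K^2$ for the maximal metabelian quotient of the absolute Galois group $G_K$, and $G_K^2(v)$ for its ramification groups in the upper numbering.
The result that we strengthen is the following.

\begin{theorem}[Hyeon {\cite[Theorem 1.4]{Hy}}]\label{thm:hyeon}
If some isomorphism $G_{K_\circ}^2\to G_{K_\bullet}^2$ carries $G_{K_\circ}^2(v)$ onto $G_{K_\bullet}^2(v)$ for every $v\geq0$, then $K_\circ\cong K_\bullet$.
\end{theorem}

What a quotient of bounded ramification can determine is limited by Deligne's theory of close local fields.

\begin{theorem}[Deligne \cite{De}]\label{thm:deligne}
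Let $r\geq1$ be an integer. If the rings $\OO_{K_\circ}/\pp_{K_\circ}^r$ and $\OO_{K_\bullet}/\pp_{K_\bullet}^r$ are isomorphic, then so are the profinite groups $G_{K_\circ}/G_{K_\circ}(r)$ and $G_{K_\bullet}/G_{K_\bullet}(r)$.
\end{theorem}

Our first result says that a finite metabelian group nearly attains this limit.
Let $r\geq2$ be an integer and $\pi$ a uniformizer of $K$.
Let $E_r$ be the largest abelian $p$-extension of $K$ from which $1+\pp_K^r$ and $\pi^{p^r}$ are norms.
Let $F_r$ be the largest abelian $p$-extension of $E_r$ from which $1+\pp_{E_r}^{\psi(r)}$ and $\pi^{p^r}$ are norms, where $\psi$ is the Herbrand function of $E_r/K$.
Then
\[
Q_r(K):=\Gal(F_r/K)
\]
is a finite metabelian $p$-group. It is obtained from the abstract profinite group $G_K^2/G_K^2(r)$ by a group-theoretic procedure (Lemma \ref{lem:Q}).

\begin{theorem}\label{thm:A}
Let $p$ be the residue characteristic and $e$ the absolute ramification index of $K_\circ$.
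Assume that $Q_r(K_\circ)$ and $Q_r(K_\bullet)$ are isomorphic as abstract groups.
\begin{enumerate}
\item If $N>e$ is an integer with $r\geq N+\frac{3e}{p-1}+1$, then $\OO_{K_\circ}/\pp_{K_\circ}^N\cong\OO_{K_\bullet}/\pp_{K_\bullet}^N$.
\item If $r\geq\bigl(v_p(e)+1+\frac4{p-1}\bigr)e+2$, then $K_\circ\cong K_\bullet$.
\end{enumerate}
In particular, Theorem \ref{thm:hyeon} remains true if its hypothesis is imposed for only one integer $v=r$ as in \textup{(2)}.
\end{theorem}

These bounds are close to optimal for each individual field.
Let $N(K)$ be the least $N$ for which $\OO_K/\pp_K^N$ determines $K$ among mixed-characteristic local fields.
By Theorems \ref{thm:deligne} and \ref{thm:A}, the group $Q_r(K)$ does not determine $K$ for $r<N(K)$, and does for $r\geq N(K)+\frac{3e}{p-1}+1$.
For every $p$ and every $s\geq1$ there is a field with $v_p(e)=s$ and $N(K)>(s+1)e$ (Example \ref{ex}).
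Hence, for $p\geq7$ and $s\geq1$, the group $Q_{ne}(K)$ determines every $K$ with $v_p(e)=s$ \emph{if and only if} the positive integer $n$ is at least $s+2$.

Next we allow the indices on the two sides to differ. It is convenient to normalize them by setting
\[
G_K^2[t]:=G_K^2(e_Kt)\qquad(t>0),
\]
where $e_K$ is the absolute ramification index.
In the next two theorems, $p$ is the residue characteristic of $K_\bullet$, and
\[
d:=[K_\bullet:\QQ_p],\qquad c:=\lfloor\log_pe_{K_\bullet}\rfloor+4 .
\]

\begin{theorem}\label{thm:B}
Let $\alpha\colon G_{K_\circ}^2\to G_{K_\bullet}^2$ be any isomorphism of profinite groups.
\begin{enumerate}
\item For every integer $t\geq1$, we have $\alpha\bigl(G_{K_\circ}^2[dt+c+1]\bigr)\subseteq G_{K_\bullet}^2[t]$.
\item If $\alpha\bigl(G_{K_\circ}^2[dt-4c(d-1)]\bigr)\subseteq G_{K_\bullet}^2[t]$ for one integer $t\geq4c$, then $K_\circ\cong K_\bullet$.
\end{enumerate}
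\end{theorem}

Since non-isomorphic fields can have isomorphic absolute Galois groups, (1) shows that the hypothesis of (2) is optimal up to a constant independent of $t$.

Theorem \ref{thm:B} has a counterpart for open homomorphisms, in which the map of fields is canonical.
An open continuous homomorphism $\alpha\colon G_{K_\circ}^2\to G_{K_\bullet}^2$ induces, via local class field theory, a homomorphism $\alpha^\ab$ between the groups of principal units. Hence it induces a $\QQ_p$-linear map $\Lambda_\alpha\colon K_\circ\to K_\bullet$ with $\log\circ\,\alpha^\ab=\Lambda_\alpha\circ\log$ (Lemma \ref{lem:open}).
We measure the distortion of $\alpha$ by
\[
w_\alpha(t):=\inf\bigl\{t'>0\ \big|\ \alpha(G_{K_\circ}^2[t'])\subseteq G_{K_\bullet}^2[t]\bigr\}.
\]

\begin{theorem}\label{thm:C}
Every open continuous homomorphism $\alpha\colon G_{K_\circ}^2\to G_{K_\bullet}^2$ satisfies one of the following conditions, which exclude each other if $d\geq2$:
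\begin{enumerate}
\item[\textup{(a)}] $\alpha(G_{K_\circ}^2[t+c])\subseteq G_{K_\bullet}^2[t]$ for all $t>0$;
\item[\textup{(b)}] $w_\alpha(t)=dt+O(1)$ as $t\to\infty$.
\end{enumerate}
In case \textup{(a)}, there is a unique field embedding $\iota\colon K_\bullet\to K_\circ$ for which $\Lambda_\alpha$ is $K_\bullet$-linear.
If moreover $\alpha$ is an isomorphism, then so is $\iota$, and $\alpha^\ab$ coincides with $\iota^{-1}$ on an open subgroup of the units of $K_\circ$.
\end{theorem}

A field embedding induces an open homomorphism with $w_\alpha(t)\leq t$.
Thus, for $d\geq2$, the field $K_\bullet$ embeds in $K_\circ$ if and only if some open homomorphism $\alpha$ satisfies $\liminf w_\alpha(t)/t<d$.
For open homomorphisms of the full absolute Galois groups, criteria for being induced by a field embedding are due to Mochizuki \cite[Theorem 3.5]{M12} and Hoshi \cite{Ho}.
We do not assert in Theorem \ref{thm:C} that $\alpha$ itself is induced by a field embedding.

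The proofs in \cite{M97,Hy} reconstruct the completion of an infinite extension of $K$ and then compute Hodge--Tate numbers. This uses arbitrarily deep ramification groups.
A finite quotient does not contain the deep unit groups, but it still determines their cohomology, by the dimension shift that underlies Tate's theorem on class formations.
We show in \S\ref{sec:cup} that a cup product in this cohomology is the multiplication of $K$, up to an explicit error.
The input from $p$-adic Hodge theory is the same as in \cite{M97,Hy}, namely the work of Tate and Serre on characters. We make it quantitative by means of Le Borgne's optimal form of the Ax--Sen--Tate theorem \cite{LB}.
The factor $d$ in Theorems \ref{thm:B} and \ref{thm:C} is explained in \S\ref{sec:dist}. It arises because the $p$-th power map adds a constant to the level of a deep unit, but multiplies the level of a shallow unit by $p$.
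The main theorems are proved in \S\ref{sec:proofs}.

\subsection*{Terminology and notation}

\noindent\emph{Groups}.
\begin{itemize}
\item Homomorphisms of profinite groups are continuous. We write $G^{[1]}$ for the closed commutator subgroup of $G$, and $G^\ab:=G/G^{[1]}$.
\item We put $\TT:=\QQ_p/\ZZ_p\subseteq\QQ/\ZZ$ and $X(G):=\Hom(G,\TT)$. A \emph{character} of $G$ is an element of $X(G)$.
\item For a finite group $\Gamma$, we denote by $\delta\colon X(\Gamma)\to H^2(\Gamma,\ZZ)$ the connecting homomorphism.
\end{itemize}

\noindent\emph{Local fields}.
\begin{itemize}
\item We write $\OO_K$, $\pp_K$ and $q_K$ for the ring of integers, its maximal ideal, and the order of the residue field. We put $\epsilon_K:=e_K/(p-1)$.
\item The normalized valuation $\ord_K$ is extended to the completed algebraic closure $\CC_p$, and $v_p:=\ord_K/e_K$. For real $t>0$, we put $U_K(t):=\{y\in K\mid\ord_K(y-1)\geq t\}$.
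\item We fix a uniformizer $\pi$ of $K$. The pro-$p$ completion $A_K=U_K(1)\times\pi^{\ZZ_p}$ of $K^\times$ is identified with the maximal pro-$p$ quotient of $G_K^\ab$ by the reciprocity map. Thus $X(G_K)=X(A_K)$.
\item The \emph{Swan conductor} $\sw(\chi)$ of $\chi\in X(G_K)$ is the least integer $n\geq0$ with $\chi(U_K(n+1))=0$.
\item For $\square\in\{\circ,\bullet\}$, we abbreviate $e_{K_\square}$, $\pp_{K_\square}$, $\ord_{K_\square},\dots$ to $e_\square$, $\pp_\square$, $\ord_\square,\dots$.
\end{itemize}

\section{Preliminary notions}

\noindent\emph{Ramification groups and units}.
We use the following standard facts \cite[Chaps.~IV, XIV, XV]{Se79}.
Let $L/K$ be a finite Galois extension with group $\Gamma$. Its Herbrand function is
$\psi_{L/K}(v)=\int_0^v(\Gamma(0):\Gamma(t))\,dt$.
For real $n\geq0$, we say that $L/K$ \emph{has breaks $\leq n$} if $\Gamma(t)=1$ for all $t>n$.
\begin{itemize}
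\item[(R1)] For $v>0$, the image of $G_K(v)\cap G_L$ in $G_L^\ab$ is $U_L(\psi_{L/K}(v))$.
\item[(R2)] If $L/K$ has breaks $\leq n$ and $w>n+\epsilon_K$, then $G_K(w)\subseteq G_L$, $\psi_{L/K}(w)>\epsilon_L$, and $\psi_{L/K}(w+e_K)=\psi_{L/K}(w)+e_L$.
\item[(R3)] If $t>\epsilon_L$, then $\log$ maps $U_L(t)$ isomorphically onto $\pp_L^{\lceil t\rceil}$. Hence $U_L(t)^p=U_L(t+e_L)$.
\item[(R4)] If $\ord_L(y-1)=j>0$, then $\ord_L(y^p-1)\geq\min(pj,j+e_L)$, with equality if $j\neq\epsilon_L$. Hence, for $0<t\leq\epsilon_L$ and $y\in U_L(1)$, we have $y\in U_L(t)$ if and only if $y^p\in U_L(pt)$.
\end{itemize}

\medskip\noindent\emph{Parameters of characters}.
We fix a $\QQ_p$-linear form $\tau=\tau_K\colon K\to\QQ_p$ with $\tau(\pp_K)\subseteq\ZZ_p$ and $\tau(\OO_K)\not\subseteq\ZZ_p$. Then, for $a\in K$ and $j\in\ZZ$,
\begin{equation}\label{eq:dual}
\tau(a\pp_K^j)\subseteq\ZZ_p\iff\ord_K(a)>-j .
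\end{equation}
We call $a\in K$ a \emph{parameter} of $\chi\in X(G_K)$ if
\[
\chi(\exp x)=\tau(ax)\bmod\ZZ_p\qquad\text{for all $x\in K$ with }\ord_K(x)>\epsilon_K .
\]
Every character has a parameter, which is unique modulo $\pp_K^{-\lfloor\epsilon_K\rfloor}$. For an integer $n\geq\lfloor\epsilon_K\rfloor$, it follows from \eqref{eq:dual} that
\begin{equation}\label{eq:sw}
\sw(\chi)\leq n\iff a\in\pp_K^{-n}.
\end{equation}
For $a\in K$, we define $\ell_a\colon G_K\to A_K\to\QQ_p$ by $\ell_a(\pi)=0$ and $\ell_a(y)=\tau(a\log y)$ for $y\in U_K(1)$.
The character $\chi_a:=\ell_a\bmod\ZZ_p$ has parameter $a$.

For a finite Galois extension $L/K$ and an integer $r$, we put
\[
\fa_{L,r}:=\{b\in L\mid\ord_K(b)>-r\}.
\]
Suppose that $L/K$ has breaks $\leq n$ and that $r>n$. By Hilbert's formula, the different of $L/K$ has exponent $e_{L/K}(r+1)-1-\psi_{L/K}(r)$. Therefore the pairing $(b,x)\mapsto\tau(\Tr_{L/K}(bx))$ gives an isomorphism of Galois modules
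\begin{equation}\label{eq:trace}
\fa_{L,r}\cong\Hom_{\ZZ_p}\bigl(\pp_L^{\psi_{L/K}(r)},\ZZ_p\bigr).
\end{equation}

\medskip\noindent\emph{The groups $Q_r(K)$}.
Let $r\geq2$ and $h:=p^r$. By definition,
\[
\Gal(E_r/K)=A_K/\bigl(U_K(r)\times\pi^{h\ZZ_p}\bigr),\qquad
\Gal(F_r/E_r)=A_{E_r}/\bigl(U_{E_r}(\psi_{E_r/K}(r))\times\pi^{h\ZZ_p}\bigr).
\]
We have
\begin{equation}\label{eq:h}
U_K(1)^h\subseteq U_K(r)\subseteq U_{E_r}(\psi_{E_r/K}(r)),
\end{equation}
so neither field depends on $\pi$.
The subgroup of $A_{E_r}$ defining $F_r$ is open and Galois stable. Hence $F_r/K$ is a finite metabelian $p$-extension. It is fixed by $G_K(r)$ because of (R1).

\begin{lemma}\label{lem:Q}\hfill
\begin{enumerate}
\item For $K\subseteq L\subseteq E_r$, we have
$\Gal(F_r/L)^\ab=A_L/\bigl(U_L(\psi_{L/K}(r))\times\pi^{h[E_r:L]\ZZ_p}\bigr)$.
\item Every isomorphism $G_{K_\circ}^2/G_{K_\circ}^2(r)\to G_{K_\bullet}^2/G_{K_\bullet}^2(r)$ induces an isomorphism $Q_r(K_\circ)\to Q_r(K_\bullet)$.
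\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $G_{F_r}$ in $A_L$ is the norm of its image in $A_{E_r}$.
The norm sends $\pi$ to $\pi^{[E_r:L]}$. It maps $U_{E_r}(\psi_{E_r/K}(r))$ onto $U_L(\psi_{L/K}(r))$, since both are images of $G_K(r)$.

(2) Put $\Pi:=G_K^2/G_K^2(r)$. The torsion subgroup of $\Pi^\ab$ has order $(q_K-1)q_K^{r-1}$, so $\Pi$ and $r$ determine $p$ and $h$.
By \eqref{eq:h}, the kernel $H$ of $\Pi\to\Pi^\ab/(\Pi^\ab)^h$ has fixed field $E_r$.
The maximal abelian pro-$p$ quotient of $H$ is $A_{E_r}/U_{E_r}(\psi_{E_r/K}(r))$.
The transfer from $\Pi^\ab$ to this quotient is induced by $K^\times\subseteq E_r^\times$. By \eqref{eq:h} again, dividing by the transfer of $(\Pi^\ab)^h$ gives $\Gal(F_r/E_r)$.
This describes the kernel of $\Pi\to Q_r(K)$ in terms of $\Pi$ and $r$.
\end{proof}

\section{Restoration of the conductors}

In this section we recover some numerical invariants from the abstract group $Q_r(K)$, by counting the orders of abelianized subgroups.

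\begin{proposition}\label{prop:cond}
Let $\alpha\colon Q_r(K_\circ)\to Q_r(K_\bullet)$ be an isomorphism.
\begin{enumerate}
\item We have $q_\circ=q_\bullet$.
\item The pull-back $\alpha^*$ matches the characters of the groups $\Gal(E_r/K)$ for $K=K_\bullet$ and $K=K_\circ$, and preserves their Swan conductors.
\item If $r>e_\circ+\epsilon_\circ+1$, then $e_\circ=e_\bullet$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be either field, $Q:=Q_r(K)$ and $q:=q_K$. The prime $p$, and hence $h=p^r$, is determined by $\sharp Q$.
We have $[E_r:K]=hq^{r-1}$. By Lemma \ref{lem:Q}(1),
\[
Q^\ab\cong U_K(1)/U_K(r)\times\ZZ/h^2q^{r-1}\ZZ .
\]
This group has order $h^2q^{2r-2}$, which proves (1).

The first factor is killed by $h$. Hence the characters of $\Gal(E_r/K)$ are the elements of $X(Q)$ killed by $h$, and such a character is unramified if and only if it lies in $hX(Q)$.
It follows that $\alpha$ matches the subextensions $L/K$ of $E_r/K$ on the two sides, and preserves their residue degrees $f=f_{L/K}$.
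By Lemma \ref{lem:Q}(1),
\[
\sharp\Gal(F_r/L)^\ab=q^{f(\psi_{L/K}(r)-1)}\cdot h^2q^{r-1}/f .
\]
So $\alpha$ also preserves $f\psi_{L/K}(r)$.
Put $\Gamma:=\Gal(L/K)$. For $t>0$, the index $(\Gamma:\Gamma(t))$ is the number of $\chi\in X(\Gamma)$ with $\sw(\chi)<t$. Therefore
\[
f\psi_{L/K}(r)=\int_0^r(\Gamma:\Gamma(t))\,dt=\sum_{\chi\in X(\Gamma)}(r-\sw(\chi)).
\]
All generators of a cyclic group of characters have the same Swan conductor. Thus (2) follows from the case of cyclic $\Gamma$, by induction on the order of the character.

By (2) and duality, $\alpha$ induces an isomorphism $U_\circ(1)/U_\circ(r)\to U_\bullet(1)/U_\bullet(r)$ that respects the unit filtrations.
Let $e:=\min(e_\circ,e_\bullet)$ and $j:=\lfloor e/(p-1)\rfloor+1$. Under the hypothesis of (3), we have $j+e+1\leq r$.
So the inclusion $U_K(j)^p\subseteq U_K(j+e+1)$ holds for both fields or for neither.
It fails if $e_K=e$ by (R3), and it holds if $e_K>e$ by (R4). This proves (3).
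\end{proof}

\section{Restoration of the multiplication}\label{sec:cup}

\subsection*{A group-theoretic symbol}

For a profinite group $G$, let $\Map(G,\TT)$ be the coinduced module of continuous maps, and let $J_G:=\Map(G,\TT)/\TT$ be its quotient by the constants.
For an open normal subgroup $H$, the long exact cohomology sequence gives an exact sequence of $G/H$-modules
\begin{equation}\label{eq:J}
0\to J_{G/H}\to(J_G)^H\to X(H)\to0
\end{equation}
and isomorphisms $H^i(H,J_G)\cong H^{i+1}(H,\TT)$ for $i\geq1$. In particular, $(J_G)^G=X(G)$.

\begin{definition}
For $\chi\in X(G/H)$ and $\xi\in X(G)$, we put
\[
\{\chi,\xi\}_{G,H}:=\delta\chi\cup\xi\ \in\ H^2\bigl(G/H,(J_G)^H\bigr).
\]
\end{definition}

This symbol is natural. For a homomorphism $\alpha\colon G'\to G$ and $H':=\alpha^{-1}(H)$, we have
\begin{equation}\label{eq:nat}
\alpha^*\{\chi,\xi\}_{G,H}=\{\alpha^*\chi,\alpha^*\xi\}_{G',H'} .
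\end{equation}
For suitable quotients of $G_K$, it can be computed in the additive group of a field.

\begin{lemma}\label{lem:comp}
Let $L/K$ be a finite Galois extension with group $\Gamma$ and breaks $\leq n$, and let $r>n+\epsilon_K$ be an integer.
Let $G$ be the Galois group over $K$ of a Galois extension containing $L$, and let $H$ be the kernel of $G\to\Gamma$.
Assume that the maximal abelian pro-$p$ quotient of $H$ is $A_L/V$, where
\[
V=U_L(\psi_{L/K}(r))\times Z
\]
for a closed subgroup $Z$ of $\pi^{\ZZ_p}\subseteq A_K$.
Consider finitely many $\chi_j\in X(\Gamma)$ and $\xi_j\in X(G)$, such that $\xi_j$ vanishes on $Z$ and has a parameter $b_j\in\pp_K^{1-r}$. Then
\[
\sum_j\{\chi_j,\xi_j\}_{G,H}=0\iff\sum_j\delta\chi_j\cup b_j=0\ \text{ in }H^2(\Gamma,\fa_{L,r}).
\]
\end{lemma}

\begin{proof}
Put $B:=(J_G)^H$ and $C:=(J_{G_K})^{G_L}$. Comparing the sequences \eqref{eq:J} for $(G,H)$ and $(G_K,G_L)$, we obtain an exact sequence of $\Gamma$-modules
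\[
0\to B\to C\to X(V)\to0 .
\]
The groups $G_K$ and $G_L$ have strict cohomological dimension $2$ \cite[Chap.~VII, \S2]{NSW}, so their cohomology with coefficients in $\TT$ vanishes in degrees $\geq2$.
Hence their cohomology with coefficients in $J_{G_K}$ vanishes in degrees $\geq1$. The Hochschild--Serre spectral sequence gives $H^i(\Gamma,C)=0$ for $i\geq1$.

By (R2), (R3) and \eqref{eq:trace}, the $\ZZ_p$-module $V$ is free of finite rank, and
\[
V^*:=\Hom(V,\ZZ_p)=\fa_{L,r}\oplus\Hom(Z,\ZZ_p)
\]
as $\Gamma$-modules. Let $D$ be the fibre product of $C$ and $\Hom(V,\QQ_p)$ over $X(V)$. We have exact sequences
\[
0\to B\to D\to\Hom(V,\QQ_p)\to0,\qquad0\to V^*\to D\to C\to0 .
\]
The two right-hand terms have no cohomology in positive degrees. Thus both $H^2(\Gamma,B)$ and $H^2(\Gamma,\fa_{L,r})$ inject into $H^2(\Gamma,D)$.
Since the cup product with a norm is zero, it suffices to show that each $(\xi_j,b_j)\in D$ is a norm for $\Gamma$.

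We drop the index $j$. Define a $\Gamma$-invariant homomorphism $\eta\colon V\to\QQ_p$ by $\eta(Z)=0$ and
\[
\eta(y)=\frac1{[L:K]}\,\tau\bigl(\Tr_{L/K}(b\log y)\bigr)\qquad(y\in U_L(\psi_{L/K}(r))).
\]
Its norm is $b\in\fa_{L,r}\subseteq V^*$.
Regard $A_K$ as a subgroup of $A_L$. Then $A_K\cap V$ is the product of $Z$ and a group of units $y\in K$ with $\ord_K(y-1)>\epsilon_K$. Since $b$ is a parameter of $\xi$, the characters $\xi$ and $\eta\bmod\ZZ_p$ agree on $A_K\cap V$.
So some $\theta\in X(A_L)$ extends both of them.
Lift $\theta$ to $\tilde\theta\in C$ by \eqref{eq:J}. Then $(\tilde\theta,\eta)\in D$.
Connecting homomorphisms commute with corestriction, so the norm of $\tilde\theta$ in $C^\Gamma=X(G_K)$ is the corestriction of $\theta$. By class field theory, this is $\theta|_{A_K}=\xi$.
Therefore $(\xi,b)$ is the norm of $(\tilde\theta,\eta)$.
\end{proof}

\subsection*{Relations between symbols}

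The next two lemmas compare the vanishing of $\sum\delta\chi_j\cup b_j$ with that of $\sum a_jb_j$, where $a_j$ is a parameter of $\chi_j$.
In both of them, $L/K$ is any finite Galois extension, $\Gamma$ is its group, and $r$ is an integer.

\begin{lemma}\label{lem:nonvan}
Let $\chi_j\in X(\Gamma)$ have parameter $a_j$, and let $b_j\in\pp_K^{1-r}$. If $\sum\delta\chi_j\cup b_j=0$ in $H^2(\Gamma,\fa_{L,r})$, then
\[
\ord_K\Bigl(\sum a_jb_j\Bigr)\geq1-r-\lceil\epsilon_K\rceil .
\]
\end{lemma}

\begin{proof}
Let $z\in\pp_K^{r+\lceil\epsilon_K\rceil}$. Then $\ord_K(zb)>\epsilon_K$ for $b\in\fa_{L,r}$, and $b\mapsto\exp(zb)$ is a homomorphism of $\Gamma$-modules $\fa_{L,r}\to L^\times$.
Hence $\sum\delta\chi_j\cup\exp(zb_j)=0$ in the Brauer group of $K$.
We have $\inv_K(\delta\chi\cup y)=\chi(y)$ for $y\in K^\times$ \cite[Chap.~XI, \S3]{Se79}. It follows that $\tau(z\sum a_jb_j)\in\ZZ_p$, and we conclude by \eqref{eq:dual}.
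\end{proof}

For the converse, we use two results on $\CC_p$.
\begin{itemize}
\item (Tate \cite[\S3.3]{Ta}.) The continuous cohomology group $H^1(G_K,\CC_p)$ has dimension $1$ over $K$.
\item (Le Borgne \cite[Th\'eor\`eme 1.7]{LB}.) Let $L/\QQ_p$ be finite and $x\in\CC_p$. If $v_p(\sigma x-x)\geq A$ for all $\sigma\in G_L$, then $v_p(x-y)\geq A-\frac1{p-1}$ for some $y\in L$.
\end{itemize}

\begin{lemma}\label{lem:van}
Let $a_j,b_j\in K$ satisfy $\sum a_jb_j=0$ and $\ord_K(b_j)>\epsilon_K-r$. Assume that each $\chi_{a_j}$ factors through $\Gamma$.
Then $\sum\delta\chi_{a_j}\cup b_j=0$ in $H^2(\Gamma,\fa_{L,r})$.
\end{lemma}

\begin{proof}
For $b\in\pp_K^{1-r}$, the class $\delta\chi\cup b$ is the image of the cocycle $\sigma\mapsto\chi(\sigma)b\in L/\fa_{L,r}$ under the connecting homomorphism.
Thus $\sum\delta\chi_{a_j}\cup b_j$ vanishes as soon as there are $x\in\CC_p$ and $y\in L$ with
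\begin{equation}\label{eq:period}
\sum_j\ell_{a_j}(\sigma)b_j=\sigma x-x\quad(\sigma\in G_K),\qquad\ord_K(x-y)>-r .
\end{equation}

We claim that the map
\[
\kappa\colon K\otimes_{\QQ_p}K\to H^1(G_K,\CC_p),\qquad a\otimes b\mapsto[\ell_a\cdot b],
\]
has the same kernel as the multiplication $\mu\colon K\otimes_{\QQ_p}K\to K$.
This is the additive form of a result of Tate and Serre \cite[Chap.~III, Appendix]{Se68}; here is a short proof.
Suppose that $\sum\ell_{a_i'}(\sigma)b_i'=\sigma x'-x'$, and fix $r'$ with all $b_i'\in\pp_K^{1-r'}$.
For each $n\geq0$, choose a finite Galois extension $L'/K$ whose group carries all the characters $\chi_{a_i'/p^n}$, and which contains some $y'$ with $\ord_K(x'/p^n-y')>-r'$.
By the criterion \eqref{eq:period} and Lemma \ref{lem:nonvan}, the valuation of $p^{-n}\sum a_i'b_i'$ is bounded below independently of $n$.
Hence $\ker\kappa\subseteq\ker\mu$.
Both maps are $K$-linear in the second factor, and $\ker\kappa$ has codimension at most $1$ by Tate's theorem. The claim follows.

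Since $\sum a_jb_j=0$, there is therefore an $x$ satisfying the first condition of \eqref{eq:period}.
For $\sigma\in G_L$ we have $\ell_{a_j}(\sigma)\in\ZZ_p$, so $\ord_K(\sigma x-x)\geq\min_j\ord_K(b_j)$.
Le Borgne's theorem gives $y\in L$ with $\ord_K(x-y)\geq\min_j\ord_K(b_j)-\epsilon_K>-r$.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that $K_\circ$ and $K_\bullet$ have the same residue characteristic.
Let $r\geq2$ and $w\geq1$ be integers, and let $\alpha\colon G_{K_\circ}\to Q_r(K_\bullet)$ be a homomorphism that kills $G_{K_\circ}(w)$.
Put $m:=r-1-\lfloor\epsilon_\bullet\rfloor$, and assume that $m\geq\epsilon_\bullet$.
For $a\in\pp_\bullet^{-m}$, let $\beta(a)\in K_\circ$ be a parameter of $\alpha^*\chi_a$.
Let $n$ be an integer such that
\[
\epsilon_\circ\leq n<w-\epsilon_\circ\qquad\text{and}\qquad\sw(\alpha^*\chi_a)\leq n\ \text{ for all }a\in\pp_\bullet^{-m}.
\]
\begin{enumerate}
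\item If $a,b,a',b'\in\pp_\bullet^{-m}$ satisfy $ab=a'b'$, then
\[
\ord_\circ\bigl(\beta(a)\beta(b)-\beta(a')\beta(b')\bigr)\geq1-w-\lceil\epsilon_\circ\rceil .
\]
\item Assume that $\ord_\circ\beta(a_0)=-n$ for some $a_0\in\pp_\bullet^{-m}$. Then there is a ring homomorphism $\OO_\bullet\to\OO_\circ/\pp_\circ^N$ for every positive integer $N\leq2n+1-w-\lceil\epsilon_\circ\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\pp_\bullet^{-m}$, the character $\chi_a$ kills $\pi$ and has Swan conductor $\leq m$ by \eqref{eq:sw}. So it factors through $\Gal(E_r/K_\bullet)$, and $\alpha^*\chi_a$ is defined.
Also $\beta(a)\in\pp_\circ^{-n}$ by \eqref{eq:sw}.

(1) Put $G_\bullet:=Q_r(K_\bullet)$ and $G_\circ:=G_{K_\circ}/G_{K_\circ}(w)$.
Let $H_\bullet\subseteq G_\bullet$ be the common kernel of the characters $\chi_x$, $x\in\pp_\bullet^{-m}$, and let $H_\circ\subseteq G_\circ$ be its inverse image.
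Their fixed fields $L_\bullet/K_\bullet$ and $L_\circ/K_\circ$ are abelian, with breaks $\leq m$ and $\leq n$ respectively.

Since $r>m+\epsilon_\bullet$, Lemma \ref{lem:van} gives $\delta\chi_a\cup b=\delta\chi_{a'}\cup b'$ in the cohomology of $\fa_{L_\bullet,r}$.
By Lemma \ref{lem:Q}(1), Lemma \ref{lem:comp} applies to $(G_\bullet,H_\bullet)$. It yields
\[
\{\chi_a,\chi_b\}_{G_\bullet,H_\bullet}=\{\chi_{a'},\chi_{b'}\}_{G_\bullet,H_\bullet}.
\]
We pull this identity back by \eqref{eq:nat}. By (R1), Lemma \ref{lem:comp} also applies to $(G_\circ,H_\circ)$, with $w$ in place of $r$ and with $Z=1$. Hence
\[
\delta(\alpha^*\chi_a)\cup\beta(b)=\delta(\alpha^*\chi_{a'})\cup\beta(b')
\]
in the cohomology of $\fa_{L_\circ,w}$. Now (1) follows from Lemma \ref{lem:nonvan}.

(2) For $x\in\OO_\bullet$, put $\theta(x):=\beta(xa_0)/\beta(a_0)\in\OO_\circ$. Then $\theta(1)=1$.
The map $\beta$ is additive modulo $\pp_\circ^{-\lfloor\epsilon_\circ\rfloor}$, so $\theta$ is additive modulo $\pp_\circ^{n-\lfloor\epsilon_\circ\rfloor}$. Here $n-\lfloor\epsilon_\circ\rfloor\geq N$, because $n+1\leq w$.
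Finally, (1) applied to $(xa_0)(ya_0)=(xya_0)a_0$ shows that $\theta$ is multiplicative modulo $\pp_\circ^N$.
\end{proof}

\section{Distortion of ramification groups}\label{sec:dist}

In this section we write $G_\square:=G_{K_\square}^2$, and $\alpha\colon G_\circ\to G_\bullet$ is an open homomorphism.
The numbers $p$, $d$ and $c$ are as in the introduction. We put $q:=q_\bullet$ and $k:=c-3$, so that $p^k>e_\bullet$.

\begin{lemma}\label{lem:open}
The field $K_\circ$ has residue characteristic $p$, and $\alpha$ maps wild inertia into wild inertia.
Hence $\alpha$ induces a homomorphism $\alpha^\ab\colon U_\circ(1)\to U_\bullet(1)$ and a $\QQ_p$-linear map $\Lambda_\alpha\colon K_\circ\to K_\bullet$ with $\log\circ\,\alpha^\ab=\Lambda_\alpha\circ\log$.
We have $\Lambda_\alpha\neq0$. Moreover, for every integer $j\geq0$,
\begin{equation}\label{eq:units}
\ord_\circ(y-1)>\epsilon_\circ+(k+j)e_\circ\ \Longrightarrow\ \ord_\bullet(\alpha^\ab(y)-1)>\epsilon_\bullet+je_\bullet .
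\end{equation}
\end{lemma}

\begin{proof}
The image of $G_\circ^\ab$ in $G_\bullet^\ab$ is open, so it has a quotient $\ZZ_p^2$. This forces $K_\circ$ to have residue characteristic $p$.

The tame quotient of $G_{K_\bullet}$ is metabelian. The image $T$ of $G_\circ$ in it is open, so $T$ is the tame Galois group of a finite extension of $K_\bullet$.
The inertia group $I$ of $T$ has order prime to $p$. It is its own centralizer, since $T/I$ acts faithfully on the roots of unity of order prime to $p$.
A normal pro-$p$ subgroup of $T$ meets $I$ trivially, hence centralizes $I$, and hence is trivial. This proves the assertion on wild inertia.

The map $\Lambda_\alpha$ is obtained by tensoring with $\QQ_p$. If it were zero, the image of $A_\circ$ in $A_\bullet$ would have rank at most $1$, contrary to openness.
Finally, a unit $y$ as in \eqref{eq:units} is a $p^{k+j}$-th power in $U_\circ(1)$ by (R3).
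Since $p^k>\epsilon_\bullet$, (R4) shows that $\ord_\bullet(z^{p^k}-1)>\epsilon_\bullet$ for every $z\in U_\bullet(1)$. Now \eqref{eq:units} follows from (R3).
\end{proof}

Let $\Psi$ be the Herbrand function of the maximal abelian extension of $K_\bullet$:
\[
\Psi(v):=\int_0^v(q-1)q^{\lceil t\rceil-1}\,dt .
\]
It satisfies
\begin{equation}\label{eq:Psi}
\Psi(v+1)=q\Psi(v)+q-1,\qquad\Psi(n)=q^n-1\quad(n\in\ZZ_{\geq0}).
\end{equation}
For $v>0$, we define $v^+$ by $\Psi(v^+)=p\Psi(v)$. Then $v<v^+\leq v+1$.

For an integer $u\geq1$, let $\mathscr H_u$ be the set of open subgroups $H\supseteq G_\bullet^{[1]}$ of $G_\bullet$ whose image in $G_\bullet^\ab$ meets $\OO_\bullet^\times$ exactly in $U_\bullet(u)$.
This set is nonempty, and every open subgroup containing $G_\bullet^{[1]}G_\bullet(u)$ contains one of its members.
If $L$ is the fixed field of $H\in\mathscr H_u$, then
\[
H^\ab=G_L^\ab,\qquad e_{L/K_\bullet}=(q-1)q^{u-1},\qquad\psi_{L/K_\bullet}=\Psi\ \text{ on }[0,u].
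\]

\begin{lemma}\label{lem:crit}
Let $0<v\leq u$, and let $S$ be a subgroup of $G_\bullet$ contained in every member of $\mathscr H_u$.
Then $S\subseteq G_\bullet(v)$ if and only if, for every $H\in\mathscr H_u$ with fixed field $L$, the image of $S$ in $H^\ab$ lies in $U_L(\Psi(v))$.
\end{lemma}

\begin{proof}
By (R1), the group $U_L(\Psi(v))$ is the image of $G_\bullet(v)\cap H$. This proves necessity.
It also shows that the stated condition implies $S\subseteq G_\bullet(v)H^{[1]}$ for all $H\in\mathscr H_u$.
Let $M$ be an open normal subgroup containing $G_\bullet(v)$, and choose $H\in\mathscr H_u$ inside $G_\bullet^{[1]}M$.
Since $G_\bullet$ is metabelian, $HM/M$ is abelian. So $H^{[1]}\subseteq M$, and $S\subseteq M$.
The intersection of all such $M$ is $G_\bullet(v)$.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $v>0$ and $w$ be real numbers with $w/e_\circ\geq v/e_\bullet+c$. Then
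\[
\alpha(G_\circ(w))\subseteq G_\bullet(v)\iff\alpha(G_\circ(w+e_\circ))\subseteq G_\bullet(v^+).
\]
Both inclusions hold if $\Psi(v)\leq1$.
\end{proposition}

\begin{proof}
Put $u:=\lceil v\rceil+1$, so that $v^+\leq u$. Let $H\in\mathscr H_u$ have fixed field $L$. Let $L_\circ$ be the fixed field of $\alpha^{-1}(H)$, which is a finite abelian extension of $K_\circ$.

Apply \eqref{eq:units} with $j:=\lceil v/e_\bullet\rceil$. Since $je_\bullet\geq u-1$, it shows that $L_\circ/K_\circ$ has breaks $\leq n$, where $n:=\epsilon_\circ+(k+j)e_\circ$. Moreover,
\[
n+\epsilon_\circ\leq(k+j+2)e_\circ<(v/e_\bullet+c)e_\circ\leq w .
\]
In particular, $\alpha(G_\circ(w))\subseteq H$. Let $Y_H$ be the image of $\alpha(G_\circ(w))$ in $H^\ab$. By Lemma \ref{lem:open}, $Y_H\subseteq U_L(1)$.

By (R1)--(R3), the image of $G_\circ(w+e_\circ)$ in $G_{L_\circ}^\ab$ consists of the $p$-th powers of the elements of the image of $G_\circ(w)$.
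Hence the image of $\alpha(G_\circ(w+e_\circ))$ in $H^\ab$ is $Y_H^{\,p}$.
On the other hand,
\[
\Psi(v)<q^{u-1}\leq\frac{e_\bullet(q-1)q^{u-1}}{p-1}=\epsilon_L .
\]
So (R4) shows that $Y_H\subseteq U_L(\Psi(v))$ if and only if $Y_H^{\,p}\subseteq U_L(\Psi(v^+))$. The former inclusion holds if $\Psi(v)\leq1$.
As $H$ is arbitrary, both assertions follow from Lemma \ref{lem:crit}.
\end{proof}

\begin{corollary}\label{cor:shift}\hfill
\begin{enumerate}
\item For every integer $t\geq1$, we have $\alpha(G_\circ[dt+c+1])\subseteq G_\bullet[t]$.
\item Let $t>0$ be real. If $\alpha(G_\circ[t+c+dn])\subseteq G_\bullet[t+n]$ for some integer $n\geq0$, then $\alpha(G_\circ[t+c])\subseteq G_\bullet[t]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $(v_0,w_0)$ satisfies the hypothesis of Proposition \ref{prop:shift}. Put $v_{i+1}:=v_i^+$ and $w_i:=w_0+ie_\circ$.
Since $v_i^+\leq v_i+1$, every pair $(v_i,w_i)$ satisfies that hypothesis. So the inclusion $\alpha(G_\circ(w_i))\subseteq G_\bullet(v_i)$ holds for all $i$ or for none. Note that
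\[
\Psi(v_{dn})=p^{dn}\Psi(v_0)=q^{e_\bullet n}\Psi(v_0).
\]

For (1), take $v_0=1/(q-1)$ and $w_0=(c+1)e_\circ$. Then $\Psi(v_0)=1$, so all the inclusions hold. By \eqref{eq:Psi} we have $v_{dt}>e_\bullet t$, which gives (1).

For (2), take $v_0=e_\bullet t$ and $w_0=(t+c)e_\circ$. By \eqref{eq:Psi} we have $v_{dn}\leq e_\bullet(t+n)$. So the inclusion holds for $i=dn$, and hence for $i=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Put $\epsilon:=e/(p-1)$. We have $r>e+\epsilon+1$. By Proposition \ref{prop:cond}, the two fields have isomorphic residue fields and the same ramification index.

We apply Proposition \ref{prop:key} to the composite $G_{K_\circ}\to Q_r(K_\circ)\cong Q_r(K_\bullet)$, with $w=r$ and $n=m=r-1-\lfloor\epsilon\rfloor$. Here $\epsilon<m<r-\epsilon$.
The Swan conductors of the characters $\chi_a$ are preserved, by Proposition \ref{prop:cond}(2). So the hypotheses are satisfied, and \eqref{eq:sw} gives $\ord_\circ\beta(a_0)=-m$ for a generator $a_0$ of $\pp_\bullet^{-m}$.
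Since
\[
2m+1-r-\lceil\epsilon\rceil>r-3\epsilon-2\geq N-1,
\]
we obtain a ring homomorphism $\theta\colon\OO_\bullet\to\OO_\circ/\pp_\circ^N$.

It is bijective on residue fields. The $e$-th power of a uniformizer is $p$ times a unit, and $N>e$, so $\theta$ sends a uniformizer to the class of a uniformizer.
Hence $\theta$ is surjective with kernel $\pp_\bullet^N$.

(2) We may take $N=(v_p(e)+1)e+\lfloor\epsilon\rfloor+1$ in (1). By Proposition \ref{prop:krasner}, $K_\bullet$ embeds in $K_\circ$. The two fields have the same degree, so they are isomorphic.

The last assertion of the theorem follows from Lemma \ref{lem:Q}(2).
\end{proof}

For the remaining proofs we keep the notation of \S\ref{sec:dist}. Let $\beta\colon K_\bullet\to K_\circ$ be the transpose of $\Lambda:=\Lambda_\alpha$, defined by
\begin{equation}\label{eq:beta}
\tau_\circ(\beta(a)x)=\tau_\bullet(a\Lambda(x))\qquad(a\in K_\bullet,\ x\in K_\circ).
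\end{equation}
It is $\QQ_p$-linear and nonzero, and $\beta(a)$ is a parameter of $\alpha^*\chi_a$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assertion (1) is Corollary \ref{cor:shift}(1).

For (2), note that the two fields have the same degree and the same ramification index $e$, because their groups $G^\ab$ are isomorphic \cite[Proposition 3.1]{Hy}. Put $\epsilon:=e/(p-1)$.
Writing $t=4c+i$, the hypothesis reads $\alpha(G_\circ[4c+di])\subseteq G_\bullet[4c+i]$. Since $G_\circ[5c+di]\subseteq G_\circ[4c+di]$, Corollary \ref{cor:shift}(2) gives
\[
\alpha(G_\circ[5c])\subseteq G_\bullet[4c].
\]
Put $r:=4ce$, $w:=(5c+1)e$ and $m:=r-1-\lfloor\epsilon\rfloor\geq(4c-2)e$. The homomorphism $G_{K_\circ}\to Q_r(K_\bullet)$ induced by $\alpha$ kills $G_{K_\circ}(5ce)$.
Let $n$ be the maximum of $-\ord_\circ\beta(a)$ for $a\in\pp_\bullet^{-m}$. By \eqref{eq:sw},
\[
n\leq5ce-1<w-\epsilon .
\]

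To bound $n$ from below, apply \eqref{eq:units} to $\alpha^{-1}$, with the largest $j$ such that $m>\epsilon+(k+j)e$. This gives
\[
\Lambda^{-1}(\pp_\bullet^m)\subseteq\pp_\circ^{m-(k+1)e}\subseteq\pp_\circ^{3ce}.
\]
Let $a$ generate $\pp_\bullet^{-m}$. By \eqref{eq:beta}, the group $\tau_\circ(\beta(a)\pp_\circ^{3ce})$ contains $\tau_\bullet(\OO_\bullet)$, so it is not contained in $\ZZ_p$. Hence $n\geq3ce$ by \eqref{eq:dual}.

Therefore Proposition \ref{prop:key}(2) applies, and
\[
2n+1-w-\lceil\epsilon\rceil\geq(c-2)e+1=(k+1)e+1 .
\]
Since $k\geq v_p(e)+1$, this number exceeds $(v_p(e)+1)e+\epsilon$. By Proposition \ref{prop:krasner}, $K_\bullet$ embeds in $K_\circ$, and so $K_\bullet\cong K_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{The dichotomy}.
The function $w_\alpha$ is nondecreasing, and $w_\alpha(t)\leq d\lceil t\rceil+c+1$ by Corollary \ref{cor:shift}(1).
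Suppose that the inclusion in (a) fails for some $t_0$. Then Corollary \ref{cor:shift}(2) gives $w_\alpha(t_0+n)\geq t_0+c+dn$ for all integers $n\geq0$. So (b) holds.

\medskip\noindent\emph{The embedding}.
Assume (a), and let $x,y\in\OO_\bullet$. For an integer $i\geq1$, put
\[
r:=(i+2)e_\bullet,\qquad n:=(i+2+c)e_\circ,\qquad w:=n+2e_\circ .
\]
The homomorphism $G_{K_\circ}\to Q_r(K_\bullet)$ induced by $\alpha$ kills $G_{K_\circ}(n)$, and $m=r-1-\lfloor\epsilon_\bullet\rfloor\geq ie_\bullet$.
So Proposition \ref{prop:key}(1) applies to the relation $(p^{-i}x)(p^{-i}y)=(p^{-i}xy)\,p^{-i}$. It gives
\[
\ord_\circ\bigl(\beta(x)\beta(y)-\beta(xy)\beta(1)\bigr)\geq2ie_\circ+1-w-\lceil\epsilon_\circ\rceil>(i-c-5)e_\circ .
\]
Letting $i\to\infty$, we get $\beta(x)\beta(y)=\beta(xy)\beta(1)$. By linearity, this holds for all $x,y\in K_\bullet$.
As $\beta\neq0$, we have $\beta(1)\neq0$, and $\iota:=\beta/\beta(1)$ is a field embedding.

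Let $\iota'\colon K_\bullet\to K_\circ$ be any embedding. By \eqref{eq:beta}, the identity $\Lambda(\iota'(a)z)=a\Lambda(z)$ for all $a,z$ is equivalent to the identity $\beta(b)\iota'(a)=\beta(ab)$ for all $a,b$.
The latter holds if and only if $\iota'=\iota$.

\medskip\noindent\emph{The case of an isomorphism}.
If $\alpha$ is an isomorphism, then $\Lambda$ is bijective. So $\iota$ is an isomorphism, and $\Lambda=\lambda\iota^{-1}$ with $\lambda:=\Lambda(1)$.
The $p$-adic cyclotomic character is determined by the profinite group $G_K^2$ \cite[Proposition 3.2]{Hy}, so it is preserved by $\alpha$. On units, it is the inverse of the norm to $\QQ_p$.
Taking logarithms, we obtain
\[
\Tr_{K_\bullet/\QQ_p}(\lambda\iota^{-1}(z))=\Tr_{K_\circ/\QQ_p}(z)=\Tr_{K_\bullet/\QQ_p}(\iota^{-1}(z))\qquad(z\in K_\circ).
\]
Hence $\lambda=1$. Thus the homomorphism $y\mapsto\alpha^\ab(y)/\iota^{-1}(y)$ on $U_\circ(1)$ takes values in the finite group of roots of unity of $K_\bullet$, and its kernel is open.
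\end{proof}

\begin{remark}
We have not determined the exact threshold in Theorem \ref{thm:A}: for a given $K$, an interval of length about $3e/(p-1)+1$ remains undecided.
Also, the lower bound from Example \ref{ex} concerns the quotients $G_K^2/G_K^2(r)$ and $Q_r(K)$.
The pair $(G_K^2,G_K^2(r))$ carries the cyclotomic character as well, and we do not know whether the term $v_p(e)$ is needed for it.
\end{remark}

\appendix
\section{A uniform form of Krasner's lemma}

Statements of the following kind are well known in connection with Fontaine's property $(P_m)$; see \cite{Yo}. We include a proof of the explicit form used above.

\begin{proposition}\label{prop:krasner}
Let $K_\circ$ and $K_\bullet$ be finite extensions of $\QQ_p$, and put $s:=v_p(e_\bullet)$.
If there is a ring homomorphism $\theta\colon\OO_\bullet\to\OO_\circ/\pp_\circ^N$ with $N/e_\circ>s+1+\frac1{p-1}$, then $K_\bullet$ embeds in $K_\circ$.
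\end{proposition}

\begin{proof}
Put $e:=e_\bullet$, and let $K_0$ be the maximal unramified subextension of $K_\bullet/\QQ_p$.
By Hensel's lemma, $\theta|_{\OO_{K_0}}$ lifts to an embedding, by which we regard $K_0$ as a subfield of $K_\circ$.
Let $P=\sum a_iX^i$ be the Eisenstein polynomial over $K_0$ of a uniformizer of $K_\bullet$. Let $y\in\OO_\circ$ lift the image of this uniformizer under $\theta$. Then $v_p(P(y))>s+1+\frac1{p-1}$.

Let $\varpi$ be a root of $P$ nearest to $y$, and write
\[
g(T):=\varpi^{-e}P(\varpi(1+T))=\sum_{j=1}^eg_jT^j,\qquad g_j=\sum_{i=j}^e\binom ija_i\varpi^{i-e}.
\]
The nonzero terms of $g_1$ have distinct valuations, so $v_p(g_1)=\min_iv_p(ia_i\varpi^{i-e})\leq s$.
From $j\binom ij=i\binom{i-1}{j-1}$ we get
\[
v_p(g_j)\geq v_p(g_1)-v_p(j)\geq v_p(g_1)-\frac{j-1}{p-1}.
\]
Hence every nonzero root $T'$ of $g$ satisfies $v_p(T')\leq\frac1{p-1}$.

Put $T_0:=y/\varpi-1$. By the choice of $\varpi$, we have $v_p(T_0-T')\leq v_p(T')$ for each such $T'$. Since $g$ is monic,
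\[
s+\frac1{p-1}<v_p(g(T_0))\leq v_p(T_0)+v_p(g_1)\leq v_p(T_0)+s .
\]
So $y$ is closer to $\varpi$ than any other root of $P$ is. Krasner's lemma gives $K_0(\varpi)\subseteq K_0(y)\subseteq K_\circ$.
\end{proof}

\begin{example}\label{ex}
Let $s\geq1$, $\varpi_\circ:=p$ and $\varpi_\bullet:=p(1+p^s)$.
Let $K_\square$ be the field of $\varpi_\square^{s+1}$-division points of the Lubin--Tate group over $\ZZ_p$ attached to $X^p+\varpi_\square X$ \cite{LT}.
It is abelian and totally ramified over $\QQ_p$, of degree $e=(p-1)p^s$, with norm group $\varpi_\square^{\ZZ}\times(1+p^{s+1}\ZZ_p)$.
The two norm groups differ, so $K_\circ\not\cong K_\bullet$.

On the other hand, $K_\square$ is defined by the Eisenstein polynomial $[\varpi_\square^s](X)^{p-1}+\varpi_\square$, and these two polynomials are congruent modulo $p^{s+1}$.
Hence $\OO_\circ/\pp_\circ^r\cong\OO_\bullet/\pp_\bullet^r$ for $r\leq(s+1)e$.
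By Theorem \ref{thm:deligne} and Lemma \ref{lem:Q}(2), we have $Q_r(K_\circ)\cong Q_r(K_\bullet)$ for $2\leq r\leq(v_p(e)+1)e$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ab} V.~Abrashkin, \emph{Modified proof of a local analogue of the Grothendieck conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 1--50.

\bibitem{De} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{Ho} Y.~Hoshi, \emph{A note on the geometricity of open homomorphisms between the absolute Galois groups of $p$-adic local fields}, Kodai Math. J. \textbf{36} (2013), 284--298.

\bibitem{Hy} S.-H.~Hyeon, \emph{The $m$-step solvable anabelian geometry of mixed-characteristic local fields}, arXiv:2405.16950.

\bibitem{JR} M.~Jarden and J.~Ritter, \emph{On the characterization of local fields by their absolute Galois groups}, J. Number Theory \textbf{11} (1979), 1--13.

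\bibitem{LB} J.~Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123; arXiv:0901.0682.

\bibitem{LT} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem{M97} S.~Mochizuki, \emph{A version of the Grothendieck conjecture for $p$-adic local fields}, Internat. J. Math. \textbf{8} (1997), 499--506.

\bibitem{M12} S.~Mochizuki, \emph{Topics in absolute anabelian geometry I: generalities}, J. Math. Sci. Univ. Tokyo \textbf{19} (2012), 139--242.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J. Reine Angew. Math. \textbf{789} (2022), 153--186.

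\bibitem{Se68} J.-P.~Serre, \emph{Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem{Se79} J.-P.~Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Ta} J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{Yo} M.~Yoshida, \emph{Ramification of local fields and Fontaine's property $(P_m)$}, arXiv:0905.1171.

\end{thebibliography}

\end{document}
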